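# A one-page proof of the Pseudoforest Strong Nine Dragon Tree Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grout and Moore proved that every graph with maximum average degree at most $2k+\frac{2d}{k+d+1}$ decomposes into $k+1$ pseudoforests, one of which has at most $d$ edges in each component. We give a direct one-page proof that uses only Hall's marriage theorem. We share each edge between its ends, let each vertex take up to $k$ edges by a fixed rule, and bound the leftover components by a single inequality. With a tie-breaking rule, the same argument also gives the full strengthening due to Mies, Moore and Smith-Roberge.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. The *maximum average degree* $\operatorname{mad}(G)$ is the maximum of $2e(H)/v(H)$ over all nonempty subgraphs $H$ of $G$. A *pseudoforest* is a graph in which each component has at most one cycle, or equivalently, no more edges than vertices. A *decomposition* of $G$ is a family of spanning subgraphs whose edge sets partition $E(G)$.

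**Theorem 1.** *Let $k$ and $d$ be positive integers, and let $G$ be a graph with*
$$\operatorname{mad}(G)\le 2k+\frac{2d}{k+d+1}.$$
*Then $G$ decomposes into $k$ pseudoforests and a forest $F$ in which every component has at most $d$ edges.*

### Previous results

Hakimi [5] showed that $G$ decomposes into $k$ pseudoforests if and only if $\operatorname{mad}(G)\le 2k$. Under the hypothesis of Theorem 1, Fan, Li, Song and Yang [3] obtained $k+1$ pseudoforests, one with maximum degree at most $d$. They also showed that the bound on $\operatorname{mad}(G)$ is best possible.

Grout and Moore [4] proved Theorem 1 with $F$ a pseudoforest. This is the pseudoforest analogue of the Strong Nine Dragon Tree Conjecture of Montassier, Ossona de Mendez, Raspaud and Zhu [9]. Mies, Moore and Smith-Roberge [8] reproved it, showing in addition that $F$ can be taken to be a forest with optimal bounds on the diameters of its components (Theorem 2 below).

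To my knowledge, [4] and [8] contain the only previous proofs, and they use the same method. They start with a minimal counterexample and prove that it has a special orientation. They then choose a decomposition by several nested minimisations, the last of which is lexicographic over "legal orders" of the components of an exploration subgraph. A series of exchange arguments restricts the positions of the small components, and a density count gives a contradiction.

### What is new

The contribution of this paper is the proof. It constructs the decomposition directly, with no minimal counterexample, exploration subgraph, ordering of components, or exchange of edges between pseudoforests. Section 2 proves Theorem 1. Section 3 recovers all the diameter bounds of [8] in a few more lines.

Step 1 of the proof is standard: it finds a fractional orientation whose fractional edges form a forest. Rounding a fractional assignment along a sparse support is the idea behind the scheduling algorithm of Lenstra, Shmoys and Tardos [7]. For its use with orientations and decompositions, see Christiansen and Rotenberg [1] and Christoph, Martinsson, Steiner and Wigderson [2, Lemma 3.4]. We prove this step in full. The new ingredients are the selection rule in Step 2 and the count in Step 3.

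The only result we assume is **Hall's theorem** [6]: a finite bipartite graph with parts $A$ and $B$ has a matching covering $A$ if every set $S\subseteq A$ has at least $|S|$ neighbours.

## 2. Proof of Theorem 1

Put
$$N=k+d+1,\qquad M=kN+d=(k+1)(k+d).$$
The hypothesis says that $N\,e(H)\le M\,v(H)$ for every subgraph $H$ of $G$.

### Step 1. Share the edges

Give each edge $N$ tokens and each vertex $M$ slots. A token may be placed in any slot at an end of its edge. Given a set $S$ of tokens, let $H$ be the subgraph formed by their edges and the ends of those edges. The number of slots available to $S$ is $M\,v(H)\ge N\,e(H)\ge |S|$. So, by Hall's theorem, the edges can give all their tokens to their ends so that each vertex holds at most $M$ tokens.

If an edge gives all its $N$ tokens to one vertex, that vertex *owns* the edge. Otherwise the edge is *split*. Choose a distribution as above with as few split edges as possible.

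The split edges form a spanning forest $T$. Indeed, suppose they contain a cycle, and fix a direction around it. For each edge of the cycle, move one of its tokens from its first end to its second. No vertex's total changes. Repeating this until some edge of the cycle is no longer split gives a distribution with fewer split edges, a contradiction.

Since $M<(k+1)N$, each vertex owns at most $k$ edges. Call a vertex *full* if it owns exactly $k$. As $M=kN+d$,
$$\text{a full vertex holds at most $d$ tokens from split edges in total.}\tag{1}$$

### Step 2. Let each vertex take up to $k$ edges

Root each component of $T$ arbitrarily. Each vertex $v$ lists, in this order,

- **(a)** the edges it owns;
- **(b)** the edge of $T$ to its parent, if it has a parent;
- **(c)** the edges of $T$ to its full children.

Then $v$ *takes* the first $k$ edges on its list, or the whole list if it has fewer than $k$ edges.

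Thus every owned edge is taken, and
$$\text{every non-root vertex that is not full takes the edge to its parent.}\tag{2}$$
No edge is taken twice: an edge on two lists is an edge of $T$ from a vertex to a full child, and that child takes only the edges it owns.

For $1\le i\le k$, let $P_i$ consist of the edges that were taken from position $i$ of a list. Each edge of $P_i$ was taken by one of its ends, and each vertex took at most one edge of $P_i$. So no component of $P_i$ has more edges than vertices, and $P_i$ is a pseudoforest. The edges that were not taken form a forest $F\subseteq T$.

### Step 3. Count the tokens at one vertex

Let $C$ be a component of $F$ with $m\ge1$ edges, and let $r$ be its vertex nearest the root in $T$. Each of the other $m$ vertices of $C$ is joined to its parent by an edge of $C$, so it is full by (2). By (1), these vertices hold at most $md$ of the $mN$ tokens from the edges of $C$. Hence $r$ holds at least $m(N-d)=m(k+1)$ tokens from the edges of $C$.

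Any edge of $C$ at $r$ leads to a full child, so it is on the list of $r$. It was not taken, so $r$ took exactly $k$ edges, none of them in $C$. A taken edge of type (a) gives $r$ all its $N$ tokens, and one of type (c) gives $r$ at least $N-d=k+1$ tokens by (1). At most one has type (b), and such an edge is split, so it gives $r$ at least one token. Therefore
$$m(k+1)+(k-1)(k+1)+1\ \le\ M=(k+d)(k+1).\tag{3}$$
Thus $m+k-1<k+d$, that is, $m\le d$. So $P_1,\dots,P_k,F$ is the required decomposition. $\qquad\blacksquare$

## 3. The diameter bounds

The order of the edges within (c) was arbitrary. Choosing it greedily gives the main theorem of [8].

**Theorem 2** (Mies, Moore and Smith-Roberge). *Let $\ell=\lfloor\frac{d-1}{k+1}\rfloor$. In Theorem 1, the forest $F$ can be chosen so that each of its components $C$ also satisfies the following.*

1. *$\operatorname{diam}(C)\le 2\ell+2$.*
2. *For every integer $z\ge0$, if $e(C)\ge d-z(k-1)+1$, then $\operatorname{diam}(C)\le 2z$.*
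3. *If $d\equiv1\pmod{k+1}$, then $\operatorname{diam}(C)\le2\ell+1$.*

*Proof.* In Step 2, let each vertex list its edges of type (c) in non-increasing order of the number of tokens they give it. Components without edges satisfy all three statements, so let $C$, $m$ and $r$ be as in Step 3. Let $Q$ be a longest path in $C$ starting at $r$, let $h\ge1$ be its length, and let $f$ be its first edge. Then $\operatorname{diam}(C)\le 2h$.

The $h$ vertices of $Q$ other than $r$ are full, so they hold at most $hd$ of the $hN$ tokens from the edges of $Q$. Hence $f$ gives $r$ at least $h(k+1)$ tokens. Since $f$ is split, $h(k+1)\le N-1=k+d$. Thus $h\le\ell+1$, which proves statement 1.

The edge $f$ has type (c) on the list of $r$ and was not taken. So every edge of type (a) or (c) that $r$ took gives $r$ at least as many tokens as $f$ does. Inequality (3) therefore improves to
$$m(k+1)+(k-1)h(k+1)+1\le (k+d)(k+1).$$
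This gives $m+(k-1)h\le k+d-1$, that is,
$$m\le d-(h-1)(k-1).$$
If $\operatorname{diam}(C)>2z$, then $h-1\ge z$, and so $m\le d-z(k-1)$. This proves statement 2.

Finally, suppose $d\equiv 1\pmod{k+1}$, so that $d=\ell(k+1)+1$. If $\operatorname{diam}(C)>2\ell$, then statement 2 with $z=\ell$ gives
$$\operatorname{diam}(C)\le m\le d-\ell(k-1)=2\ell+1.$$
This proves statement 3. $\qquad\blacksquare$

**Remark.** The construction runs in polynomial time. An initial distribution of tokens is found by one integral maximum-flow computation on the edge–vertex incidence graph, with supply $N$ at each edge and capacity $M$ at each vertex. The later steps need only that the split edges form a forest. This is achieved by at most $e(G)$ shifts around cycles, each moving as many tokens as possible at once. Each vertex then reads off its edges from its list.
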